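# A short proof of the reverse Hardy–Littlewood–Sobolev inequalities and of the existence of their optimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Delgadino, Dolbeault, Frank and Hoffmann found the exact range of validity of a family of reverse Hardy–Littlewood–Sobolev inequalities, and proved that bounded optimizers exist in a large part of that range. We give a short, self-contained proof of their whole theorem, including the conformally invariant case. The idea is to apply the Arzelà–Ascoli theorem to the potentials of a minimizing sequence. The optimizer is an explicit function of the limiting potential, and Young's inequality forces the sequence to converge to it.

## 1. Introduction

Let $N\ge1$, $\lambda>0$ and $0<q<1$. Integrals are over $\mathbb R^N$ unless stated otherwise. For $0\le\rho\in L^1\cap L^q(\mathbb R^N)$ with $\rho\not\equiv0$, put

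$$
I[\rho]=\iint|x-y|^\lambda\rho(x)\rho(y)\,dx\,dy,\qquad
Q[\rho]=\frac{I[\rho]}{\left(\int\rho\right)^{\alpha}\left(\int\rho^q\right)^{(2-\alpha)/q}},\qquad
\alpha=\frac{2N-q(2N+\lambda)}{N(1-q)}.
$$

The quotient $Q$ is invariant under translations, dilations and multiplication by positive constants. Its infimum $\mathcal C$ is the best constant in the reverse Hardy–Littlewood–Sobolev inequality

$$
I[\rho]\ge\mathcal C\Big(\int\rho\Big)^{\alpha}\Big(\int\rho^q\Big)^{(2-\alpha)/q}.\tag{1}
$$

Throughout, $m=\max\{1,\lambda\}$.

**Theorem.**

(i) *$\mathcal C>0$ if and only if $q>N/(N+\lambda)$.*

(ii) *Let $q>N/(N+\lambda)$, and assume that*

$$
\text{(A)}\ \ \alpha<2^{1-m}\qquad\text{or}\qquad\text{(B)}\ \ q\ge1-2/N.
$$

*Then equality in (1) is attained by a positive, bounded, continuous, radial, nonincreasing function in $L^1\cap L^q(\mathbb R^N)$.*

This contains the main theorem of Carrillo, Delgadino, Dolbeault, Frank and Hoffmann [4, Theorem 1]. There, existence is asserted if $N=1,2$, or if $N\ge3$ and $q\ge\min\{1-2/N,\,2N/(2N+\lambda)\}$. Condition (B) is automatic for $N=1,2$, and $q\ge2N/(2N+\lambda)$ means $\alpha\le0$, which implies (A). The additional parameters allowed by (A) are also treated in [4, Section 4].

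### Previous results and proofs

The conformally invariant case $\alpha=0$ is due to Dou and Zhu [7] and Beckner [2]; see also Ngô and Nguyen [11]. The failure of (1) for $q<N/(N+\lambda)$ is due to Carrillo, Delgadino and Patacchini [6]. Some restriction in (ii) is necessary: Carrillo, Delgadino, Frank and Lewin [5] showed that a Dirac mass forms when $\lambda=4$, $N\ge6$ and $q$ is slightly above $N/(N+4)$. For a survey, see [8].

To my knowledge, the simplest proof of the full theorem so far is the one in [4]. It obtains the inequality from the Riesz rearrangement inequality and the Carlson–Levin inequality. It then proves existence in three different ways.

- For $\alpha<0$, it uses rearrangement, Helly's theorem and inequality (1) with a second exponent.
- For $\alpha=0$, it quotes the conformally invariant theory.
- For $\alpha>0$, it solves a relaxed problem that allows a Dirac mass. It then excludes that mass by expanding the quotient along concentrating trial functions, using the Brézis–Lieb lemma.

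Positivity and boundedness require further arguments. The recent extension by Guo, Pu and Xia [9] also relies on rearrangement and the Carlson–Levin inequality, and quotes the borderline existence result. For the conformally invariant analogue on the Heisenberg group, Han and Zhang [10] avoid rearrangement by a subcritical approximation.

### What is new

The contribution of this paper is the proof. A single argument, applied to an arbitrary minimizing sequence, covers all three signs of $\alpha$. It produces the optimizer by a formula from which positivity, continuity and boundedness can be read off. It needs no relaxed problem, weak convergence, Riesz rearrangement inequality, concentration expansion or conformal symmetry. Beyond calculus, it uses only Minkowski's inequality, the Arzelà–Ascoli theorem and the basic convergence theorems of integration. Strong compactness of all minimizing sequences, up to symmetries, is a by-product (Section 5).

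Some ingredients are borrowed. The function $D$ in (2) is the usual relative entropy density for fast diffusion, used for related purposes in [5, 12]. Centering by averaging appears in [4, Corollary 22]. The nonintegrable singularity in Step 4 is the mechanism of the regularity result [4, Proposition 19]; here it also gives existence. Step 5 is a two-point symmetrization in the spirit of [1, 3]. Everything we use from these sources is proved below.

## 2. Two elementary facts

Put

$$
p=\frac1{1-q},\qquad s=pq=p-1,\qquad w(x)=1+|x|^\lambda .
$$

Then $2-\alpha=\lambda s/N>0$, and

$$
q>\frac N{N+\lambda}\iff\lambda s>N\iff\int w^{-s}<\infty .
$$

**Young's inequality.** For $a>0$ and $r\ge0$,

$$
D(a,r):=q\,a\,r+(1-q)\,a^{-s}-r^q\ \ge\ 0.\tag{2}
$$

Indeed, $\partial_rD=q(a-r^{q-1})$. So $D(a,\cdot)$ decreases strictly to the value $0$ at $r=a^{-p}$, and then increases strictly. In particular, $D(a,r_n)\to0$ implies $r_n\to a^{-p}$.

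**Potentials.** For a probability density $\rho$, let

$$
V_\rho(x)=\int|x-y|^\lambda\rho(y)\,dy .
$$

Suppose that $I[\rho]<\infty$. Since $\int V_\rho\,\rho=I[\rho]$, there is a point at which $V_\rho\le I[\rho]$. After a translation we may assume that $V_\rho(0)\le I[\rho]$, that is, $\int w\rho\le1+I[\rho]$. We then call $\rho$ *centered*.

The function $d(x,y)=|x-y|^{\lambda/m}$ is a metric, and $V_\rho(x)^{1/m}$ is the norm of $d(x,\cdot)$ in $L^m(\rho\,dy)$. Hence, whenever $V_\rho(0)<\infty$, Minkowski's inequality gives, for all $x$ and $x'$,

$$
\big|V_\rho(x)^{1/m}-V_\rho(x')^{1/m}\big|\le|x-x'|^{\lambda/m},\qquad
\big|V_\rho(x)^{1/m}-|x|^{\lambda/m}\big|\le V_\rho(0)^{1/m}.\tag{3}
$$

Taking norms in $L^m(\rho(y)\rho(z)\,dy\,dz)$ in the inequality $d(y,z)\le d(x,y)+d(x,z)$ gives

$$
I[\rho]\le2^m\,V_\rho(x)\qquad\text{for all }x.\tag{4}
$$

## 3. Proof of part (i)

Suppose that $\int w^{-s}<\infty$. To bound $Q[\rho]$ from below we may assume that $I[\rho]<\infty$. By the invariances, we may further assume that $\int\rho=I[\rho]=1$ and that $\rho$ is centered. Then (2) gives

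$$
\int\rho^q\le q\int w\rho+(1-q)\int w^{-s}\le2q+(1-q)\int w^{-s}.
$$

The right side does not depend on $\rho$, so $\mathcal C>0$.

Suppose instead that $A_R:=\int_{B_R}w^{-s}\to\infty$ as $R\to\infty$, where $B_R=\{|x|<R\}$. The function $f_R=A_R^{-1}w^{-p}\mathbf 1_{B_R}$ satisfies

$$
\int f_R\le\int wf_R=1,\qquad\int f_R^q=A_R^{1-q}.
$$

Add a nonnegative multiple of $\mathbf 1_{B_1}$ to $f_R$ to obtain a probability density $\rho_R$. Then $V_{\rho_R}(0)\le2$, so $I[\rho_R]\le2^{m+1}$ by (4). On the other hand, $\int\rho_R^q\ge A_R^{1-q}\to\infty$. Hence $\mathcal C=0$. ∎

## 4. Proof of part (ii)

By part (i), $\mathcal C>0$. Using the invariances, choose centered densities $\rho_n$ with

$$
\int\rho_n=\int\rho_n^q=1,\qquad I[\rho_n]\to\mathcal C.\tag{5}
$$

Write $V_n=V_{\rho_n}$. The numbers $\int w\rho_n=1+V_n(0)$ are bounded.

### Step 1. The potentials converge

By (3) and the Arzelà–Ascoli theorem, after passing to a subsequence, $V_n$ converges locally uniformly to a continuous function $V$. By the second inequality in (3), $V_n(x)/w(x)\to1$ as $|x|\to\infty$, uniformly in $n$. Therefore $V/w\to1$ at infinity, and $\sup|V_n-V|/w\to0$. It follows that

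$$
\int V\rho_n=\int V_n\rho_n+o(1)=I[\rho_n]+o(1)\to\mathcal C .
$$

Define

$$
W=\frac{2V/\mathcal C-\alpha}{2-\alpha}.
$$

This function is continuous, tends to $+\infty$ at infinity, and satisfies

$$
\int W\rho_n\to1.\tag{6}
$$

We shall show that $W^{-p}$ is an optimizer.

### Step 2. We have $W\ge0$ and $\int W^{-s}\le1$

Let $f\ge0$ be bounded and measurable with compact support, and let $0<t<1$. Apply (1) to $(1-t)\rho_n+tf$. By concavity,

$$
\int\big((1-t)\rho_n+tf\big)^q\ge1-t+t\int f^q .
$$

Since $2-\alpha>0$, letting $n\to\infty$ gives

$$
(1-t)^2\,\mathcal C+2t(1-t)\int Vf+t^2I[f]\ \ge\ \mathcal C\Big(1-t+t\int f\Big)^{\alpha}\Big(1-t+t\int f^q\Big)^{(2-\alpha)/q}.
$$

Both sides equal $\mathcal C$ at $t=0$. Comparing their derivatives there and dividing by $\mathcal C$, we get

$$
\frac2{\mathcal C}\int Vf-2\ \ge\ \alpha\Big(\int f-1\Big)+\frac{2-\alpha}q\Big(\int f^q-1\Big).
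$$

In terms of $W$, this reads

$$
\int f^q\le q\int Wf+1-q.\tag{7}
$$

If $W$ were negative on a ball, a large multiple of the indicator function of that ball would violate (7). So $W\ge0$.

Now take $f=(W+\varepsilon)^{-p}\mathbf 1_{B_R}$ with $\varepsilon>0$. Then $Wf\le f^q$, so (7) gives

$$
\int_{B_R}(W+\varepsilon)^{-s}=\int f^q\le1 .
$$

Let $\varepsilon\to0$ and $R\to\infty$. By monotone convergence, $\int W^{-s}\le1$. In particular, $W>0$ almost everywhere.

### Step 3. The densities converge

By (2), (5), (6) and Step 2,

$$
0\le\int D(W,\rho_n)=q\int W\rho_n+(1-q)\int W^{-s}-1\ \longrightarrow\ (1-q)\Big(\int W^{-s}-1\Big)\le0 .
$$

Thus $\int W^{-s}=1$, and $D(W,\rho_n)\to0$ in $L^1$. Along a further subsequence, $D(W,\rho_n)\to0$ almost everywhere. By the observation following (2),

$$
\rho_n\to\rho:=W^{-p}\qquad\text{almost everywhere.}
$$

Since $\rho^q=W\rho=W^{-s}$ almost everywhere, and by Fatou's lemma,

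$$
\int\rho^q=\int W\rho=1,\qquad\int\rho\le1,\qquad I[\rho]\le\mathcal C.\tag{8}
$$

### Step 4. No mass is lost

We claim that $W$ has no zero. This is the only place where (A) or (B) is used.

*Assume (A).* By (4), $\mathcal C\le2^mV$ everywhere. Hence $(2-\alpha)W\ge2^{1-m}-\alpha>0$.

*Assume (B).* Let $\beta=\min\{\lambda,2\}$. Then $\beta p\ge N$, because $\lambda p>\lambda s>N$ and (B) says that $2p\ge N$. Below, $K$ denotes various constants independent of $z$, $h$ and $n$. For $z\in\mathbb R^N$ and $0<|h|\le1$,

$$
|z+h|^\lambda+|z-h|^\lambda-2|z|^\lambda\le K\,w(z)\,|h|^\beta.\tag{9}
$$

Indeed, if $|z|\le2|h|$, the left side is at most $2(3|h|)^\lambda$. If $|z|>2|h|$, Taylor's formula bounds it by $K|z|^{\lambda-2}|h|^2$. This is at most $K|h|^\lambda$ when $\lambda\le2$, and at most $Kw(z)|h|^2$ when $\lambda>2$.

Suppose that $W(x_0)=0$. Put $z=x_0-y$ in (9), integrate against $\rho_n(y)\,dy$, and let $n\to\infty$. Since $\int w\rho_n$ is bounded and $W\ge0$, we obtain

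$$
W(x_0+h)\le W(x_0+h)+W(x_0-h)-2W(x_0)\le K|h|^\beta\qquad(|h|\le1).
$$

Hence

$$
\int\rho\ge K^{-p}\int_{B_1}|h|^{-\beta p}\,dh=\infty,
$$

which contradicts (8). This proves the claim.

Since $W$ is continuous and tends to $+\infty$, the claim gives $c:=\min W>0$. Apply Fatou's lemma to the nonnegative functions $(W-c)\rho_n$. By (5), (6) and (8),

$$
1-c\int\rho=\int(W-c)\rho\le\lim_{n\to\infty}\int(W-c)\rho_n=1-c .
$$

So $\int\rho\ge1$. Together with (8), this gives $\int\rho=\int\rho^q=1$ and $I[\rho]\le\mathcal C$. Thus $\rho=W^{-p}$ is an optimizer. It is positive, continuous and bounded by $c^{-p}$.

### Step 5. Symmetry

By Fatou's lemma, $V_\rho(0)<\infty$. By (3), $V_\rho$ is continuous and tends to infinity. Translate $\rho$ so that $V_\rho$ attains its minimum at $0$. We show that

$$
|x_1|<|x_2|\ \Longrightarrow\ \rho(x_1)\ge\rho(x_2).
$$

By continuity, this implies that $\rho$ is radial and nonincreasing.

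The open half-space $H=\{x:|x-x_1|<|x-x_2|\}$ contains $0$ and $x_1$. Let $\sigma$ be the reflection in $\partial H$, so that $\sigma x_1=x_2$. For $x,y\in H$, put

$$
u(x)=\rho(x)-\rho(\sigma x),\qquad v(x)=\rho(x)+\rho(\sigma x),\qquad k_\pm(x,y)=|\sigma x-y|^\lambda\pm|x-y|^\lambda .
$$

Note that $k_->0$ on $H\times H$. Splitting $\mathbb R^N$ into $H$ and $\sigma H$ gives

$$
2I[\rho]=\iint_{H\times H}\Big(k_+(x,y)\,v(x)v(y)-k_-(x,y)\,u(x)u(y)\Big)\,dx\,dy .
$$

Both terms are absolutely integrable, because $\int w\rho<\infty$.

Exchange the values $\rho(x)$ and $\rho(\sigma x)$ at every $x\in H$ where $u(x)<0$. This preserves $\int\rho$, $\int\rho^q$ and $v$, and it replaces $u$ by $|u|$. If $u$ took both signs, the exchange would strictly decrease $I$, contradicting optimality. So $u$ does not change sign in $H$. Moreover,

$$
\int_Hk_-(0,y)\,u(y)\,dy=V_\rho(\sigma0)-V_\rho(0)\ge0 .
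$$

Hence $u\ge0$ in $H$, and in particular $\rho(x_1)\ge\rho(x_2)$. This completes the proof of the theorem. ∎

## 5. A by-product

For the associated free energy, [4, Proposition 25] shows that minimizing sequences are relatively compact, up to translations, for the weak convergence of measures. Under the hypotheses of (ii), the proof above gives strong convergence, including in the conformally invariant case.

**Corollary.** *Assume the hypotheses of part (ii).*

(a) *Every sequence satisfying (5) has a subsequence which, after translations, converges to an optimizer in $L^1(w\,dx)$ and in $L^q$.*

(b) *Every optimizer agrees almost everywhere with a translate of a continuous, radial, nonincreasing function lying between two positive multiples of $(1+|x|^\lambda)^{-1/(1-q)}$.*

*Proof.* Center the sequence and apply Steps 1–4. The function $W/w$ is continuous and positive, and has a positive limit at infinity. So it lies between two positive constants.

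We have $W\rho_n\to W\rho$ almost everywhere and $\int W\rho_n\to\int W\rho$. Scheffé's lemma therefore gives $\int w|\rho_n-\rho|\to0$. By Hölder's inequality,

$$
\int|\rho_n-\rho|^q\le\Big(\int w|\rho_n-\rho|\Big)^q\Big(\int w^{-s}\Big)^{1-q}\to0 .
$$

This proves (a). For (b), normalize and center the given optimizer, and apply Steps 1–5 to the constant sequence. ∎
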